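\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\p}{\partial}

\title{Second order intertwining for birth-death processes\\ by l'H\^opital's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cloez and Delplancke proved that a weighted second difference intertwines a birth-death semigroup with a Feynman-Kac semigroup. We give a short and self-contained proof of their theorem. After a Laplace transform in time, the two sides solve the same recurrence, which leaves one constant free. The two constants agree by the discrete l'H\^opital rule, applied twice. The proof needs no first order intertwining of semigroups, no gradient estimate and no assumption on the Kolmogorov equations, and it works under weaker hypotheses.

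\paragraph{Mathematics Subject Classification (MSC2020):} 60J27; 60J80, 47D08.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a continuous-time Markov chain on $\N=\{0,1,\dots\}$ which moves from $x$ to $x+1$ at rate $\alpha(x)>0$ and to $x-1$ at rate $\beta(x)\geq 0$, with $\beta(0)=0$. This birth-death process has generator
\[
Lf(x)=\alpha(x)\big(f(x+1)-f(x)\big)+\beta(x)\big(f(x-1)-f(x)\big),\qquad x\in\N,
\]
and we write $(P_t)_{t\geq0}$ for its semigroup. An intertwining relation is an identity
\begin{equation}\label{eq:intro}
DP_t=Q_tD,
\end{equation}
where $D$ is a difference operator and $(Q_t)_{t\geq0}$ is a Feynman-Kac semigroup, that is, the semigroup of another chain whose paths are weighted by $\exp(-\int_0^tV)$ for some potential $V$.

Chafa\"i and Joulin \cite{CJ} obtained \eqref{eq:intro} for weighted gradients. Cloez and Delplancke \cite{CD} obtained it for weighted second differences, and used it to bound Stein's factors. Both papers check the identity for the generators and then show that $s\mapsto Q_sDP_{t-s}f$ is constant. Since the rates are unbounded, this step has two prerequisites. One is the validity of the Kolmogorov equations for $(Q_t)_{t\geq0}$ on all bounded functions, which \cite{CD} takes as a standing assumption. The other is an a priori bound on $DP_tf$. In \cite{CD} that bound comes from the theorem of \cite{CJ}, which in turn relies on a Lipschitz estimate proved by Chen \cite{Chen} through coupling. The proof in \cite{CD} also passes through a first order theorem for the backward gradient.

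The purpose of this note is to prove the theorem of Cloez and Delplancke without any of these ingredients. For $\lambda>0$, the equation $(\lambda-L)F=f$ is a recurrence whose solutions form a line $F+\R\psi$. The resolvent of the process is the solution $F-\ell\psi$ with $\ell=\lim F/\psi$. The chain underlying $(Q_t)_{t\geq0}$ also climbs one step at a time, so its resolvent has the same description, with $DF$ and $D\psi$ in place of $F$ and $\psi$. Thus \eqref{eq:intro} reduces to
\[
\lim_{n\to\infty}\frac{F(n)}{\psi(n)}=\lim_{n\to\infty}\frac{DF(n)}{D\psi(n)},
\]
which is l'H\^opital's rule.

The tools are classical. The description of resolvents and hitting times through $\psi$ goes back to Karlin and McGregor \cite{KM} and Feller \cite{Feller59}, and the link between the growth of $\psi$ and non-explosion to Reuter \cite{Reuter}. Karlin and McGregor also used the differences of $\psi$ to pass to a dual birth-death process. For chains that are only skip-free upwards, see Abate and Whitt \cite{AW}, Choi and Patie \cite{CP}, and Chen and Zhang \cite{CZ}, where the recurrence with a potential is solved explicitly and limits of ratios of solutions are used systematically. The identities between generators are those of \cite{CJ,CD}. What we add is the reduction of the intertwining to l'H\^opital's rule, which we have not seen elsewhere.

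Section \ref{sect:main} states the theorem and two companion results. Section \ref{sect:proofs} contains all the proofs.

\section{Main result}
\label{sect:main}

We keep the notation of \cite{CD}. Every function on $\N$, including those defined below, is given the value $0$ at $-1$, and empty sums are zero. For a positive sequence $u$, set
\[
\p f(x)=f(x+1)-f(x),\qquad \p^*f(x)=f(x-1)-f(x),\qquad \p_u=\frac1u\,\p,\qquad \p_u^*=\frac1u\,\p^*.
\]
Throughout, the birth-death process $X$ with generator $L=\alpha\p+\beta\p^*$ is assumed non-explosive, and $P_tf(x)=\E_x[f(X_t)]$. For a chain $Z$ with explosion time $\zeta\leq\infty$ and a potential $V$ bounded from below, the Feynman-Kac semigroup acts on bounded functions by
\[
h\longmapsto \E_x\Big[h(Z_t)\,e^{-\int_0^tV(Z_s)\,ds}\,\1_{\{t<\zeta\}}\Big].
\]
This is the minimal semigroup, as in \cite{CJ}. The indicator can be dropped if $Z$ does not explode.

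Fix two positive sequences $u$ and $v$. The first order generator is $L_u=\alpha_u\p+\beta_u\p^*$, and its rates and potential are
\begin{gather*}
\alpha_u(x)=\frac{u(x+1)}{u(x)}\alpha(x+1),\qquad \beta_u(x)=\frac{u(x-1)}{u(x)}\beta(x),\\
V_u(x)=\alpha(x)+\beta(x+1)-\alpha_u(x)-\beta_u(x),\qquad x\in\N.
\end{gather*}
When $V_u$ is non-increasing on $\N$, the operator
\begin{align*}
L_{u,*v}h(x)={}&\frac{v(x+1)}{v(x)}\alpha_u(x)\,\p h(x)+\frac{v(x-1)}{v(x)}\beta_u(x-1)\,\p^*h(x)\\
&+\p_v^*V_u(x)\sum_{k=0}^{x-1}v(k)\big(h(k)-h(x)\big)
\end{align*}
has non-negative jump rates, and so generates a Markov chain $Y$. Its total jump rate at $x$ is
\[
q(x)=\frac{v(x+1)}{v(x)}\alpha_u(x)+\frac{v(x-1)}{v(x)}\beta_u(x-1)+\p_v^*V_u(x)\sum_{k=0}^{x-1}v(k),
\]
and the second order potential is
\begin{equation}\label{eq:potential}
V_{u,*v}(x)=\alpha(x)+\beta(x+1)+\alpha_u(x-1)-\alpha_u(x)-q(x),\qquad x\in\N.
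\end{equation}
These are the generator and potential of \cite[Section 2]{CD}. There, the term $k=x-1$ is counted in the death rate, and \eqref{eq:potential} is written out separately for $x=0$, where $\alpha_u(-1)=0$, and for $x\geq1$. We denote by $(P_{u,*v,t}^{V_{u,*v}})_{t\geq0}$ the Feynman-Kac semigroup of $Y$ with potential $V_{u,*v}$.

\begin{theorem}[Second order intertwining]
\label{thm:main}
Suppose that $V_u$ is non-increasing, that $V_{u,*v}$ is bounded from below and that $\sum_x v(x)=\infty$. Let $f:\N\to\R$ be such that $\p_v^*\p_uf$ is bounded. Then, for all $t\geq0$, the function $P_t|f|$ is finite and
\[
\p_v^*\p_u(P_tf)=P_{u,*v,t}^{V_{u,*v}}\,(\p_v^*\p_uf).
\]
\end{theorem}

\begin{remark}[Comparison with the original statement]
Theorem \ref{thm:main} contains \cite[Theorem 2.2]{CD}. That theorem assumes $\inf v>0$ and $\|\p_uf\|_\infty<\infty$, which give $\sum v=\infty$ and $\|\p_v^*\p_uf\|_\infty\leq 2\|\p_uf\|_\infty/\inf v$. It also assumes that $V_u$ is bounded from below, that $X$ is ergodic and that the Kolmogorov equations hold for all bounded functions. These three assumptions are not needed here.
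\end{remark}

The same argument yields two companion results, neither of which is used to prove Theorem \ref{thm:main}. The first is the relation of \cite[Theorem 2.1]{CJ}.

\begin{proposition}[First order intertwining]
\label{prop:first}
Suppose that $V_u$ is bounded from below, and let $(P_{u,t}^{V_u})_{t\geq0}$ be the Feynman-Kac semigroup of $L_u$ with potential $V_u$. If $\p_uf$ is bounded, then $\p_uP_tf=P_{u,t}^{V_u}\,\p_uf$ for all $t\geq0$.
\end{proposition}

The second is the variant \cite[Theorem 2.5]{CD}. Let $(P_{u,v,t}^{V_{u,v}})_{t\geq0}$ be the Feynman-Kac semigroup of the birth-death process with rates and potential
\begin{gather*}
\alpha_{u,v}(x)=\frac{v(x+1)}{v(x)}\alpha_u(x+1),\qquad \beta_{u,v}(x)=\frac{v(x-1)}{v(x)}\beta_u(x),\\
V_{u,v}(x)=\alpha(x)+\beta(x+1)+\p\beta_u(x)-\alpha_{u,v}(x)-\beta_{u,v}(x).
\end{gather*}

\begin{proposition}[Two forward gradients]
\label{prop:variant}
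Suppose that $V_u$ is constant and that $V_{u,v}$ is bounded from below. Suppose also that $\sum v=\infty$ or that the chain generated by $L_u$ does not explode. If $\p_v\p_uf$ is bounded, then $\p_v\p_uP_tf=P_{u,v,t}^{V_{u,v}}\,\p_v\p_uf$ for all $t\geq0$.
\end{proposition}

In the setting of \cite{CD} the chain generated by $L_u$ is indeed non-explosive when $V_u$ is constant, as one sees by applying the forward equation assumed there to the function $1$.

\section{Proofs of Section \ref{sect:main}}
\label{sect:proofs}

We abbreviate $D=\p_v^*\p_u$ and $Q_t=P_{u,*v,t}^{V_{u,*v}}$. Besides Dynkin's formula on a finite state space, we use two textbook facts.
\begin{itemize}
\item \emph{The discrete l'H\^opital rule} (Stolz-Ces\`aro). If $b_n$ increases strictly to $+\infty$ and $(a_{n+1}-a_n)/(b_{n+1}-b_n)\to\ell\in\R$, then $a_n/b_n\to\ell$.
\item \emph{Injectivity of the Laplace transform} \cite[Section XIII.1]{Feller71}. A right-continuous function on $[0,\infty)$ is zero if its Laplace transform converges absolutely and vanishes for all large $\lambda$.
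\end{itemize}

\subsection{Generators and resolvents}

\begin{lemma}[Relation between the generators]
\label{lem:gen}
For every $f:\N\to\R$, we have $DLf=(L_{u,*v}-V_{u,*v})Df$.
\end{lemma}

\begin{proof}
Put $g=\p_uf$ and $H=\p^*g=v\,Df$. From $Lf(x)=\alpha(x)u(x)g(x)-\beta(x)u(x-1)g(x-1)$ we get
\begin{equation}\label{eq:gen1}
\p_uLf(x)=\alpha_u(x)g(x+1)+\beta_u(x)g(x-1)-\big(\alpha(x)+\beta(x+1)\big)g(x)=(L_u-V_u)g(x).
\end{equation}
Since $\p g(x)=-H(x+1)$ and $g(x)=-\sum_{k=0}^xH(k)$, this reads
\[
\p_uLf(x)=-\alpha_u(x)H(x+1)+\beta_u(x)H(x)+V_u(x)\sum_{k=0}^xH(k),
\]
and both sides are $0$ at $x=-1$. Applying $\p^*$ gives
\begin{align*}
v(x)\,DLf(x)={}&\alpha_u(x)H(x+1)+\beta_u(x-1)H(x-1)+\p^*V_u(x)\sum_{k=0}^{x-1}H(k)\\
&-\big[\alpha_u(x-1)+\beta_u(x)+V_u(x)\big]H(x).
\end{align*}
After division by $v(x)$, the first three terms are the off-diagonal part of $L_{u,*v}Df(x)$. The bracket equals $q(x)+V_{u,*v}(x)$ by \eqref{eq:potential} and the definition of $V_u$.
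\end{proof}

Both $X$ and $Y$ are \emph{skip-free upwards}: from each $x$ they jump to $x+1$ at a positive rate, and never higher. The next lemma, which is classical, applies to both.

\begin{lemma}[Resolvent of a skip-free chain]
\label{lem:res}
Let $Z$ be a chain on $\N$ that is skip-free upwards, with generator $M$ and explosion time $\zeta$, and let $T_n$ be its hitting time of $n$. Let $c:\N\to\R$ satisfy $\inf c>0$, and put $A_t=e^{-\int_0^tc(Z_s)\,ds}$. Suppose that
\[
(c-M)F=f,\qquad (c-M)\psi=0,\qquad \psi(0)\neq0,
\]
where $f$ is bounded or non-negative. Then:
\begin{enumerate}
\item[(i)] $\psi(n)/\psi(0)=1/\E_0[A_{T_n}]\geq1$ for all $n$;
\item[(ii)] the limit $\ell=\lim_n F(n)/\psi(n)$ exists in $[-\infty,\infty]$, is finite if $f$ is bounded, and
\[
\E_x\int_0^\zeta A_tf(Z_t)\,dt=F(x)-\ell\,\psi(x),\qquad x\in\N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Started from $x\leq n$, the chain stays in the finite set $\{0,\dots,n\}$ up to time $T_n$, which is almost surely finite. Dynkin's formula therefore gives, for every function $\varphi$,
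\[
\varphi(x)=\E_x\int_0^{T_n}A_t\,(c-M)\varphi(Z_t)\,dt+\E_x[A_{T_n}]\,\varphi(n).
\]
The choice $\varphi=\psi$ proves (i). The choice $\varphi=F-\frac{F(n)}{\psi(n)}\psi$, which vanishes at $n$, gives
\[
F(x)-\frac{F(n)}{\psi(n)}\,\psi(x)=\E_x\int_0^{T_n}A_tf(Z_t)\,dt.
\]
As $T_n\uparrow\zeta$, (ii) follows by dominated or monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume that $f\geq0$. Indeed, the function
\[
\bar f(x)=|f(0)|+\sum_{y=0}^{x-1}u(y)\sum_{k=0}^yv(k)\,|Df(k)|
\]
satisfies $|f|\leq\bar f$ and $D\bar f=-|Df|$, so it is enough to treat $\bar f$ and $\bar f-f$.

\medskip
\noindent\textbf{The Laplace transforms agree.}
Fix $\lambda>\max(0,-\inf V_{u,*v})$. Since $\alpha>0$, we can solve
\[
(\lambda-L)F=f,\qquad (\lambda-L)\psi=0,\qquad F(0)=0,\qquad\psi(0)=1
\]
by recursion on $x$. By Lemma \ref{lem:gen},
\[
(\lambda+V_{u,*v}-L_{u,*v})DF=Df,\qquad (\lambda+V_{u,*v}-L_{u,*v})D\psi=0.
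\]
We apply Lemma \ref{lem:res} to $X$ with $c=\lambda$, and to $Y$ with $c=\lambda+V_{u,*v}$.

Part (i) for $X$ gives $\psi(n)=1/\E_0[e^{-\lambda T_n}]$. Hence $\psi$ increases strictly, and it tends to $+\infty$ because $X$ does not explode. In particular $D\psi(0)=-\p_u\psi(0)/v(0)<0$, so part (i) for $Y$ gives $D\psi\leq D\psi(0)<0$. Since $\sum v=\infty$, the sequence
\[
\p_u\psi(n)=-\sum_{k=0}^nv(k)\,D\psi(k)
\]
also increases strictly to $+\infty$.

Part (ii) for $Y$ shows that $DF/D\psi$ has a finite limit $\ell$. Two applications of l'H\^opital's rule now give
\[
\ell=\lim_{n\to\infty}\frac{DF(n)}{D\psi(n)}=\lim_{n\to\infty}\frac{\p_uF(n)}{\p_u\psi(n)}=\lim_{n\to\infty}\frac{F(n)}{\psi(n)}.
\]
So part (ii) holds for $X$ and for $Y$ with the same constant:
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\lambda t}P_tf\,dt=F-\ell\psi,\qquad\qquad \int_0^\infty e^{-\lambda t}Q_tDf\,dt=D(F-\ell\psi).
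\end{equation}

\medskip
\noindent\textbf{Inversion.}
Fix $x\in\N$. The first integral in \eqref{eq:laplace} is finite, so $P_Tf(x)<\infty$ for some arbitrarily large $T$. The chain may wait at $x$ during $[0,T-t]$, so its transition probabilities satisfy
\[
P_t(x,y)\leq e^{(\alpha(x)+\beta(x))T}P_T(x,y),\qquad 0\leq t\leq T.
\]
By dominated convergence, $t\mapsto P_tf(x)$ is finite and continuous on $[0,\infty)$. The function $t\mapsto Q_tDf(x)$ is right-continuous by bounded convergence. Finally, $DP_tf(x)$ is a linear combination of at most three values of $P_tf$. By \eqref{eq:laplace}, the right-continuous function $t\mapsto DP_tf(x)-Q_tDf(x)$ thus has an absolutely convergent Laplace transform which vanishes for all large $\lambda$. It is therefore zero. \qed

\subsection{Proofs of Propositions \ref{prop:first} and \ref{prop:variant}}

\begin{proof}[Proof of Proposition \ref{prop:first}]
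Repeat the proof above with $\p_u$, $L_u$ and $V_u$ in place of $D$, $L_{u,*v}$ and $V_{u,*v}$, and with $\bar f(x)=|f(0)|+\sum_{y<x}|\p f(y)|$. Identity \eqref{eq:gen1} replaces Lemma \ref{lem:gen}. Only one application of l'H\^opital's rule is needed, and it requires only that $\psi$ increase strictly to $+\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:variant}]
Put $w(0)=1$ and $w(x+1)=v(x)$, so that $\p_w^*g(x+1)=-\p_vg(x)$ for all $g$ and all $x\in\N$. Since $V_u$ is constant and $\beta_u(0)=0$, the chain generated by $L_{u,*w}$ never leaves $\{1,2,\dots\}$, and its only jumps from $x+1$ are a birth at rate $\alpha_{u,v}(x)$ and a death at rate $\beta_{u,v}(x)$. Moreover,
\[
V_{u,*w}(x+1)=\alpha_u(x)+\beta_u(x+1)+V_u(x+1)-\alpha_{u,v}(x)-\beta_{u,v}(x)=V_{u,v}(x),
\]
because $V_u(x+1)=V_u(x)$. If $\sum v=\infty$, the claim is Theorem \ref{thm:main} for the weights $u$ and $w$, read at $x+1$.

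In the proof of that theorem, the divergence of the series served only to show that $\p_u\psi\to\infty$. Suppose instead that the chain generated by $L_u$ does not explode, and take $\lambda$ so large that $\lambda+V_u>0$. By \eqref{eq:gen1}, Lemma \ref{lem:res}(i) applies to this chain and to $\p_u\psi$. It gives $\p_u\psi(n)=\p_u\psi(0)/\E_0[e^{-(\lambda+V_u)T_n}]\to\infty$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
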